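\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\TB}{TB}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\ord}{ord}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\numberwithin{equation}{section}

\title{The Beilinson--Bloch conjecture for arbitrary pencils on cubic fourfolds, and for hypersurfaces of unbounded rank}
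\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broe proved the Beilinson--Bloch conjecture for the generic fiber of a Lefschetz pencil on a smooth cubic fourfold over $\F_q$. We prove it for the generic member of any pencil of hyperplane sections of any cubic fourfold or fivefold, in every characteristic, assuming only that this member is smooth. We also prove it for non-isotrivial cubic threefolds over $\F_q(t)$ with Chow groups of arbitrarily large rank, and deduce the Birch and Swinnerton-Dyer conjecture for their intermediate Jacobians. Finally, we give a criterion for the conjecture which involves no cycles on the singular fibers. Together with the recently proved Tate conjecture for abelian varieties over finite fields, it yields non-isotrivial hypersurfaces of every degree $\ge 3$ and every odd dimension $\ge 3$ which satisfy the conjecture in all codimensions, again with unbounded rank.
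\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a smooth projective variety $V$ over a global field $K$, let $\CH^j(V)_0$ be the group of homologically trivial cycle classes of codimension $j$, with rational coefficients. Beilinson \cite{Bei87} and Bloch \cite{Blo84} conjectured that
\begin{equation}\label{eqBB}
\dim_\Q \CH^j(V)_0=\ord_{s=j}L(H^{2j-1}(V_{\ol K},\Q_\ell),s).
\end{equation}
The case $j=1$ is the Birch and Swinnerton-Dyer conjecture for the Picard variety. We say that $V$ satisfies the Beilinson--Bloch conjecture if \eqref{eqBB} holds for every $j$.

When $K$ is a function field, Jannsen \cite[\S 12]{Jan90} related the conjecture to the conjectures of Tate and Beilinson over the constant field. Broe \cite{Bro25a} turned this into a criterion for \eqref{eqBB}, and used it to prove the conjecture for the generic fiber of a Lefschetz pencil on a smooth cubic fourfold over $\F_q$ \cite[Theorem 1.1]{Bro25b}. His proof verifies the cycle conjectures on the singular fibers, using that they are cubics with one node. The resulting cubic threefolds form a bounded family, in which both sides of \eqref{eqBB} are at most $28$. Our first theorem removes both the smoothness of the fourfold and the Lefschetz condition.

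\begin{thm}[Theorem \ref{thmPencil}]\label{thmA}
Let $X$ be any cubic hypersurface of dimension $4$ or $5$ over $\F_q$, and let $V/\F_q(t)$ be the generic member of any pencil of hyperplane sections of $X$. If $V$ is smooth, then it satisfies the Beilinson--Bloch conjecture.
\end{thm}

Thus the conjecture holds for every smooth threefold $G(x_0,\dots,x_4,tx_4)=0$, where $G$ is a cubic form in six variables over $\F_q$. This includes every smooth cubic threefold over $\F_q(t)$ of height at most three which has no rational Eckardt point (corollary \ref{corHeight}). For a cubic sixfold $X$, the same conclusion follows from the Tate conjecture for $X$, with semisimplicity of the eigenvalue $1$. The statements in dimensions $5$ and $6$ strengthen the corresponding cases of \cite[Theorem 6.5]{Bro25b}.

The singular fibers can also be disregarded for Lefschetz pencils on other varieties. In the next statement, the Tate--Beilinson conjecture means the bijectivity of the cycle class maps \eqref{eqCl} below.

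\begin{thm}[Theorem \ref{thmLefschetz}]\label{thmB}
Let $X$ be a smooth, projective, geometrically connected variety of dimension $d\ge2$ over $\F_q$, with a Lefschetz pencil. If $d$ is even, assume that the vanishing cycles are nonzero. If $X$ and the base locus satisfy the Tate--Beilinson conjecture, then the generic fiber satisfies the Beilinson--Bloch conjecture.
\end{thm}

We then apply these methods to unbounded families. Let $p$ be the characteristic.

\begin{thm}[Theorems \ref{thmTowerCubic} and \ref{thmTower}]\label{thmC}
Let $\wp\in\F_q[t]$ be a separable additive polynomial. Let $F\in\F_q[x_1,\dots,x_N]$ have degree $e\ge3$ prime to $p$, with $N\ge3$, and suppose that its leading form defines a smooth hypersurface. The projective closure of
\[
F(x_1,\dots,x_N)=\wp(t)
\]
is smooth over $\F_q(t)$, and satisfies the Beilinson--Bloch conjecture in the following cases:
\begin{enumerate}[(i)]
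\item $e=3$, $N=4$, and $F=g_1(x_1,x_2,x_3)+g_2(x_4)$;
\item $F=g_1(x_1)+\dots+g_N(x_N)$, and either $N$ is odd or $F$ has $(e-1)^N$ distinct critical values.
\end{enumerate}
\end{thm}

\begin{thm}[Theorem \ref{thmRank}]\label{thmD}
Fix $e\ge3$ and $j\ge2$. For every sufficiently large $q$ prime to $e(e-1)$, there are non-isotrivial smooth hypersurfaces $V$ of degree $e$ and dimension $2j-1$ over $\F_q(t)$ which satisfy the Beilinson--Bloch conjecture, and for which $\dim_\Q\CH^j(V)_0$ is arbitrarily large.
\end{thm}

Theorem \ref{thmC}(ii) uses the Tate conjecture for abelian varieties over finite fields, which follows from the preprint \cite{OAI26} and a theorem of Milne \cite{Mil99}. So does theorem \ref{thmD}, except for cubic threefolds. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}(i), and all our results on cubic threefolds, are independent of \cite{OAI26}.

The equations in theorem \ref{thmC} are higher-dimensional versions of curves studied by Pries--Ulmer \cite{PU16}, who adapted a construction of Berger \cite{Ber08} to Artin--Schreier towers. From them we take the idea of covering the total space by a product. Producing one batch of central zeros for each Frobenius orbit of characters is an idea from \cite{Ulm07} and \cite{PU16}.

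We do not prove the conjecture for all smooth cubic threefolds over function fields. For $p\ne3$, that statement contains the Birch and Swinnerton-Dyer conjecture for all elliptic curves over such fields (remark \ref{remLimit}).

\subsection*{Structure of the paper}
Section 2 studies the geometry and Chow groups of singular cubics. Section 3 proves the Tate conjecture for cubic fourfolds with isolated singularities, and shows that for cubic threefolds and fivefolds \eqref{eqBB} follows from the Tate conjecture for an arbitrary model. Section 4 gives a criterion for general varieties, and proves theorem \ref{thmB}. Section 5 proves theorem \ref{thmA}, and section 6 proves theorems \ref{thmC} and \ref{thmD}. Section 7 draws the consequences for intermediate Jacobians.

\subsection*{Notation and conventions}
Throughout, $k=\F_q$ has characteristic $p$, and $\ell\neq p$ is a prime. Schemes over $k$ are quasi-projective, and a bar denotes base change to $\ol k$. Chow groups and Chow motives have rational coefficients. Cohomology is \'etale, with coefficients in $\Q_\ell$ unless others are shown. The hyperplane class is $h$. For a finite-dimensional $\ell$-adic representation $M$ of the Galois group of $k$, we write $M^{(1)}$ for the generalized eigenspace of the geometric Frobenius $\Frob_q$ for the eigenvalue $1$. This is an exact functor of $M$.

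\section{Preliminaries on algebraic cycles}

We first record what we need about smooth cubics, and then turn to singular ones.

\begin{prop}\label{propSmooth}
Let $V$ be a smooth cubic hypersurface of dimension $n$ over a field $L$.
\begin{enumerate}[(i)]
\item If $n=2j-1\in\{3,5\}$, there is an abelian variety $A$ over $L$ with
\[
\mf h(V)\cong \mf h^1(A)(1-j)\oplus\bigoplus_{i=0}^n\mathbf 1(-i).
\]
Hence $\CH^j(V)_0\cong A(L)\otimes\Q$, and $\CH^i(V)_0=0$ for $i\ne j$.
\item If $n=4$, then $\CH^i(V)_0=0$ for $i\neq3$. If moreover $L$ is algebraic over a finite field, then $\CH_1(V)\cong\Q$.
\end{enumerate}
\end{prop}
\begin{proof}
For (i) see \cite[Propositions 3.7 and 3.12, Corollary 3.21]{Bro25b}. For (ii) see \cite[Proposition 2.2, Remark 2.3, Corollary 2.6]{Bro25b}; the case $i=1$ holds because the Picard variety is trivial.
\end{proof}

We call $A$ the intermediate Jacobian of $V$. It is determined up to isogeny.

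Let $X\subset\PP^{d+1}$ be a cubic hypersurface of dimension $d\ge2$ with isolated singularities. It is then geometrically integral. If $P=[1:0:\dots:0]$ is a singular point, the equation of $X$ is $x_0Q+R$, where $Q$ and $R$ are forms of degrees $2$ and $3$ in $x_1,\dots,x_{d+1}$. Let $S=\{Q=R=0\}\subset\PP^d$, and let $\widehat S=X\cap\{Q=0\}$ be the cone over $S$ with vertex $P$. Projection from $P$ shows that
\begin{equation}\label{eqProj}
\widehat S-\{P\}\text{ is a line bundle over }S,\qquad X-\widehat S\cong\PP^d-\{Q=0\}.
\end{equation}
If $Q=0$, then $S$ is a smooth cubic of dimension $d-1$. Otherwise $S$ is a complete intersection of type $(2,3)$, which may be reducible or nonreduced.

\begin{lem}\label{lemKodaira}
Let $S'$ be an integral surface of degree $e$ in a projective space over $\ol k$.
\begin{enumerate}[(i)]
\item If $e\le3$, then $S'$ is birationally ruled.
\item If $S'$ is a component of a complete intersection $S$ of type $(2,3)$ in $\PP^4$, then a resolution of $S'$ has Kodaira dimension $\le0$.
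\end{enumerate}
\end{lem}
\begin{proof}
Let $\widetilde S\to S'$ be a resolution, and $H$ the pullback of the hyperplane class. By Bertini's theorem, a general hyperplane section $D'$ of $S'$ is integral, and its preimage $D\in|H|$ is integral and birational to $D'$. Adjunction gives
\[
K_{\widetilde S}\cdot H=2p_a(D)-2-e\le 2p_a(D')-2-e.
\]
If $e\le3$, then $p_a(D')\le1$, so $K_{\widetilde S}\cdot H<0$. Since $H$ is nef, all plurigenera vanish, and $\widetilde S$ is birationally ruled \cite{BM}.

For (ii) we may assume $e>3$. The corresponding hyperplane section $E$ of $S$ has degree $6$, so it is generically reduced along $D'$. As $\omega_E=\mc O_E(1)$, there is a map
\[
\omega_{D'}=\mc Hom(\mc O_{D'},\omega_E)\to\omega_E\to\mc O_{D'}(1).
\]
It is generically an isomorphism and its source is torsion-free, so it is injective. Comparing Euler characteristics gives $p_a(D')-1\le e+1-p_a(D')$, whence $K_{\widetilde S}\cdot H\le0$. A curve through a general point of $\widetilde S$ has positive $H$-degree. So no pluricanonical divisor moves, and all plurigenera are at most one.
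\end{proof}

The next proof uses osculating lines in the manner of Esnault--Levine--Viehweg \cite{ELV97}.

\begin{prop}\label{propOddCubic}
Let $X$ be a cubic hypersurface over $k$ with isolated singularities, of dimension $2m+1\in\{3,5\}$. Then $\CH_m(X)$ is spanned by $h^{m+1}$.
\end{prop}
\begin{proof}
Pullback to $\ol k$ is injective, so we work over $\ol k$. Points of abelian varieties over $\ol k$ are torsion. This proves the claim for smooth $X$, by proposition \ref{propSmooth}(i). It also shows that $\CH_0\cong\Q$ for every connected projective scheme, since any two points are joined by a chain of curves.

Suppose that $X$ is singular. By \eqref{eqProj} and localization, taking cones gives a surjection $\CH_{m-1}(S)\to\CH_m(X)$. If $m=1$ we are done, because $S$ is connected. If $m=2$ and $Q=0$, we apply proposition \ref{propSmooth}(ii). So let $m=2$ and $Q\neq0$. Then $S$ is a Cartier divisor on the quadric $\{Q=0\}\subset\PP^5$.

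We first show that $\CH_2(X)$ is spanned by $h^3$ and planes. Let $x$ be a point of $S$ over an algebraically closed field, and let $y$ range over a hyperplane $\PP^4$ not containing $x$. The coefficients of $s$ and $s^2$ in $Q(x+sy)$ and $R(x+sy)$ are four forms in $y$, so they have a common zero. Thus there is a line through $x$ in the quadric on which $R$ vanishes to order at least three at $x$.

Apply this to the geometric generic point of an integral curve $\Gamma\subset S$. We obtain a $\PP^1$-bundle $\Sigma$ over a smooth projective curve, a section $\sigma$, and a morphism $\rho:\Sigma\to\{Q=0\}$ which maps the fibers isomorphically to lines and maps $\sigma$ onto $\Gamma$. In $\CH_1(\rho^{-1}S)$, the class $\rho^*S\cdot[\Sigma]$ is $3\sigma$ plus a combination of fibers contained in $\rho^{-1}S$. Indeed, it has degree three on the fibers; if $\rho^{-1}S\ne\Sigma$ it is an effective divisor containing $3\sigma$, and otherwise we use that $\sigma$ and the fibers generate $\CH_1(\Sigma)$. By the projection formula \cite[Proposition 2.3]{Ful98}, $[\Gamma]\in\CH_1(S)$ is a combination of lines and of a class $S\cdot\zeta$, where $\zeta$ is a $2$-cycle on the quadric.

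The cone over a line is a plane. On the cone $\widehat\zeta$ in $\PP^6$, the equation $x_0Q+R$ restricts to $R$. Hence the cone over $S\cdot\zeta$ is $X\cdot\widehat\zeta$; this may be checked away from $P$, where taking cones is a flat pullback. Since $\CH_3(\PP^6)\cong\Q$, the class $X\cdot\widehat\zeta$ is a multiple of $h^3$.

The scheme of planes on any cubic hypersurface in $\PP^6_{\ol k}$ is nonempty and connected \cite[Th\'eor\`eme 2.1]{DM98}. So all planes have the same class $\pi\in\CH_2(X)$. Choose new coordinates $(x,y)=(x_0,x_1,x_2,y_0,\dots,y_3)$ such that $X$ contains the plane $y=0$, and let $G$ be its equation. For $y\in\A^4$ write $G(x,sy)=s\,q_y(x,s)$. Then $y\mapsto q_y$ is a morphism to the space $\A^{10}$ of quadratic forms in $(x,s)$, and $q_0=0$. The products of two linear forms make up a closed cone of codimension three in $\A^{10}$. Its preimage contains $0$, so it has positive dimension and contains some $y\ne0$. The corresponding $\PP^3$ either lies in $X$ or meets $X$ in three planes, counted with multiplicity. In both cases $h^3=X\cdot[\PP^3]=3\pi$.
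\end{proof}

\section{Conjectures on algebraic cycles}

Here we state the conjectures over $k$ in a form suited to singular and open schemes, prove the cases we need, and relate them to the $L$-function of a generic fiber.

\subsection{The conjectures of Tate and Beilinson}
For a scheme $Z$ over $k$, put
\[
H_a(Z,i)=H^a_c(\ol Z,\Q_\ell(i))^\vee,\qquad \mc H_i(Z)=H_{2i}(Z,i)^{(1)}.
\]
If $Z$ is smooth of pure dimension $d$, then $H_a(Z,i)=H^{2d-a}(\ol Z,\Q_\ell(d-i))$. There is a cycle class map
\begin{equation}\label{eqCl}
\CH_i(Z)\otimes\Q_\ell\to\mc H_i(Z).
\end{equation}
We write $\T_i(Z)$ for the assertion that it is surjective, and $\TB_i(Z)$ for the assertion that it is bijective. Both are conjectured in \cite[\S12]{Jan90}. For smooth projective $Z$, the assertion $\T_i(Z)$ is the Tate conjecture for $i$-cycles together with the semisimplicity of the eigenvalue $1$.

The next lemma is standard; see \cite[\S12]{Jan90} and \cite[Section 4.1]{Bro25b}. What matters most for us is that $\T_i$ passes to open subschemes with no condition on the complement.

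\begin{lem}\label{lemFormal}
Let $Z$ be a scheme over $k$.
\begin{enumerate}[(i)]
\item If $Z'\subseteq Z$ is closed with complement $Z''$, then $\mc H_i(Z')\to\mc H_i(Z)\to\mc H_i(Z'')\to0$ is exact. So $\T_i(Z)$ implies $\T_i(Z'')$, and $\T_i(Z')$ and $\T_i(Z'')$ together imply $\T_i(Z)$.
\item If $E\to Z$ is a vector bundle of rank $r$, then $\T_i(Z)$ implies $\T_{i+r}(E)$.
\item $\T_i(Z)$ may be checked on a finite \'etale cover of $Z$, or after a finite extension of $k$.
\item $\T_i(Z)$ holds if $i\le0$ or $i\ge\dim Z$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), the next term of the localization sequence is $H_{2i-1}(Z',i)$. It has weights $\ge1$ by \cite[3.3.4]{Del80}, so $1$ is not an eigenvalue on it. Now compare with the localization sequence for Chow groups. Part (ii) is homotopy invariance. For (iii), pushforward along a finite \'etale cover is surjective on homology. Moreover, for a scheme over a finite extension $k'$, the homology over $k$ is induced from the homology over $k'$, so $\mc H_i$ is the same over either field. In (iv), the homology is zero, or is the permutation representation on the proper connected components or on the top-dimensional irreducible components of $\ol Z$.
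\end{proof}

\begin{lem}\label{lemSurface}
Let $\dim S\le2$. Suppose that each two-dimensional component of $\ol S$ is birational to a product of curves, or to a smooth projective surface of Kodaira dimension $\le0$. Then $\T_i(S)$ holds for all $i$.
\end{lem}
\begin{proof}
By lemma \ref{lemFormal} only $i=1$ is at issue, and we may extend $k$ and add or remove curves. So we may assume that $S$ is a product of smooth projective curves, or a minimal smooth projective surface of Kodaira dimension $\le0$. For divisors, the Tate conjecture implies the required semisimplicity \cite[Theorem 2.9]{Tat94}. It holds for products of curves and abelian surfaces by \cite{Tat66}, and for K3 surfaces in every characteristic by \cite{NO85,Mau14,Cha13,Mad15,KM16}; see also \cite{IIK21}. By the classification \cite{BM}, the remaining surfaces are rational, ruled, Enriques or (quasi-)bielliptic, and their geometric Picard number equals $b_2$.
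\end{proof}

\begin{prop}\label{propTateCubic}
If $X$ is a cubic fourfold over $k$ with isolated singularities, then $\T_2(X)$ holds.
\end{prop}
\begin{proof}
For smooth $X$ this follows from \cite{Cha13,Mad15,AKPW}; see \cite[Proposition 4.10]{Bro25b}. Otherwise, extend $k$ so that $X$ has a rational singular point. By \eqref{eqProj} and lemma \ref{lemFormal}, it suffices to prove $\T_1(S)$. If $Q=0$, then $S$ is a smooth cubic threefold and $H_2(S,1)$ is spanned by $h^2$. If $Q\neq0$, apply lemmas \ref{lemKodaira}(ii) and \ref{lemSurface}.
\end{proof}

For theorem \ref{thmC}(ii) we need Jannsen's full conjecture $\TB(Z)$. It says that the regulator $H_a^{\mc M}(Z,\Q(i))\otimes\Q_\ell\to H_a(Z,i)^{(1)}$ from motivic homology is bijective for all $a$ and $i$. The case $a=2i$ is $\TB_i(Z)$.

\begin{prop}\label{propTB}
The following are true.
\begin{enumerate}[(i)]
\item If $\TB$ holds for two of a scheme, a closed subscheme, and its complement, then it holds for the third.
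\item For smooth $Z$, the conjecture $\TB(Z)$ may be checked on a finite \'etale cover, or after a finite extension of $k$.
\item $\TB(Z)$ holds if $Z$ is smooth and projective, and its motive is a summand of a sum of Tate twists of motives of abelian varieties.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) is \cite[Theorem 12.7(b)]{Jan90}. Part (ii) holds because pullback followed by pushforward is multiplication by the degree in both theories; see \cite[Propositions 4.1(iv) and 4.5(ii)]{Bro25b}. For (iii), the Hodge conjecture for complex CM abelian varieties is proved in \cite{OAI26}. By \cite{Mil99}, it implies the Tate conjecture in all codimensions for all abelian varieties over finite fields; see \cite[Theorem 3.1]{Mil26}. Hence $Z$ satisfies the Tate conjecture. For such $Z$ this implies $\TB(Z)$, by results of Kahn \cite{Kah03} and Jannsen \cite{Jan07}; see \cite[Corollary 4.7(i)]{Bro25b}.
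\end{proof}

\subsection{The Beilinson--Bloch conjecture}
Let $C$ be a smooth, projective, geometrically connected curve over $k$, with function field $K$. Let $V$ be a smooth, projective, geometrically connected variety of dimension $n$ over $K$, and write $r_j(V)$ for the right side of \eqref{eqBB}. A \textbf{model} of $V$ is a projective morphism $f:Y\to U$ with generic fiber $V$, where $U\subseteq C$ is open and nonempty. We impose no condition on the singularities of $Y$. Note that
\begin{equation}\label{eqColim}
\CH^j(V)=\varinjlim_{U'\subseteq U}\CH_{n+1-j}(Y_{U'}).
\end{equation}

The following weight argument underlies the criteria of \cite{Jan90} and \cite{Bro25a}.

\begin{lem}\label{lemLeray}
Suppose that $U$ is affine and $f$ is smooth. For $0\le j\le n$ there is an exact sequence
\[
0\to\mc S^j\to\mc H_{n+1-j}(Y)\to\mc I^j\to0,
\]
where $\dim\mc S^j=r_j(V)$ and $\mc I^j=H^0(\ol U,R^{2j}f_*\Q_\ell(j))^{(1)}\subseteq H^{2j}(V_{\ol K},\Q_\ell(j))$. Its terms do not change when $U$ is shrunk. The cup product $\mc I^j\times\mc I^{n-j}\to\Q_\ell$ is a perfect pairing.
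\end{lem}
\begin{proof}
Let $\mc F=R^{2j-1}f_*\Q_\ell(j)$, which is lisse and pure of weight $-1$. Since $U$ is affine, the Leray spectral sequence gives the exact sequence with $\mc S^j=H^1(\ol U,\mc F)^{(1)}$. Let $\iota:U\to C$ be the inclusion. With $I_c$ the inertia group at $c$, there is an exact sequence
\[
0\to H^1(\ol C,\iota_*\mc F)\to H^1(\ol U,\mc F)\to\bigoplus_{c\in\ol C-\ol U}\mc F_{I_c}(-1).
\]
The last term has weights $\ge1$, by \cite[1.8.1]{Del80} applied to $\mc F^\vee$. So $\mc S^j=H^1(\ol C,\iota_*\mc F)^{(1)}$. This is independent of $U$, as is $\mc I^j$, and hence so is the middle term. The trace formula reads
\[
L(H^{2j-1}(V_{\ol K}),s)=\prod_{a=0}^2\det\bigl(1-q^{j-s}\Frob_q\mid H^a(\ol C,\iota_*\mc F)\bigr)^{(-1)^{a+1}}.
\]
The group $H^a(\ol C,\iota_*\mc F)$ is pure of weight $a-1$ \cite[3.2.3]{Del80}, so $r_j(V)=\dim\mc S^j$. Finally, the geometric monodromy is semisimple \cite[3.4.1(iii)]{Del80}. So Poincar\'e duality on $V_{\ol K}$ stays perfect on monodromy invariants, and then on their generalized $1$-eigenspaces.
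\end{proof}

For cubic threefolds and fivefolds, the surjectivity of \eqref{eqCl} is already enough.

\begin{prop}\label{propCubicCrit}
Let $V$ be a smooth cubic hypersurface over $K$ of dimension $2j-1\in\{3,5\}$. If $\T_j(Y)$ holds for some model $Y$, then $V$ satisfies the Beilinson--Bloch conjecture.
\end{prop}
\begin{proof}
By proposition \ref{propSmooth}(i), both sides of \eqref{eqBB} vanish in codimensions other than $j$. By lemma \ref{lemFormal}(i) we may shrink $U$, and so assume that $U$ is affine, that $f$ is smooth, and that the intermediate Jacobian $A$ has good reduction over $U$.

The space $\mc I^j$ is spanned by $h^j$, so $\dim\mc H_j(Y)=r_j(V)+1$. Since $\mc H_j(Y)$ does not change when $U$ is shrunk, \eqref{eqColim} and $\T_j(Y)$ give a surjection $\CH^j(V)\otimes\Q_\ell\to\mc H_j(Y)$. The degree identifies $\CH^j(V)/\CH^j(V)_0$ with $\Q$. Therefore $\dim\CH^j(V)_0\ge r_j(V)$.

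The opposite inequality is the usual bound on a Mordell--Weil rank. We have $V_\ell A\cong\mc F$, in the notation of the previous proof. Kummer theory embeds $A(K)\otimes\Q_\ell$ in $H^1(U,\mc F)$. This embeds in $\mc S^j$, because $H^0(\ol U,\mc F)$ has weight $-1$. So $\dim\CH^j(V)_0=\rk A(K)\le r_j(V)$.
\end{proof}

\section{Monodromy and singular fibers}

For a general variety $V$, no upper bound on $\dim\CH^j(V)_0$ is known, so we also need the injectivity of \eqref{eqCl}. We show that it passes to the generic fiber under a purely cohomological condition. The notation is that of subsection 3.2.

\begin{defn}
A model $f:Y\to U$ has \textbf{no defect} if the specialization map $H^a(Y_c)\to H^a(V_{\ol K})$ is injective for all $c\in U(\ol k)$ and all even $a$.
\end{defn}

\begin{lem}\label{lemShrink}
Suppose that $f$ has no defect and $U\ne C$. For every nonempty open $U'\subseteq U$, the restriction $\mc H_i(Y)\to\mc H_i(Y_{U'})$ is bijective, and $\TB_i(Y)$ implies $\TB_i(Y_{U'})$.
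\end{lem}
\begin{proof}
For $c\in U(\ol k)$, the restriction $H^{2i}_c(\ol Y)\to H^{2i}(Y_c)$ factors through $H^0_c(\ol U,R^{2i}f_*\Q_\ell)$. Since $U$ is not proper, this is the space of sections with finite support. It vanishes because the specialization maps are injective. Dually, $\mc H_i(Y_{U-U'})\to\mc H_i(Y)$ is zero, and the first claim follows from lemma \ref{lemFormal}(i). Under $\TB_i(Y)$, the composite
\[
\CH_i(Y)\otimes\Q_\ell\to\CH_i(Y_{U'})\otimes\Q_\ell\to\mc H_i(Y_{U'})
\]
is thus bijective. The first arrow is surjective, so the second is bijective.
\end{proof}

\begin{thm}\label{thmCrit}
Let $f:Y\to U$ be a model of $V$ with no defect. If $U=C$, assume that $Y$ is smooth and connected. If $\TB_i(Y)$ holds for all $i$, then $V$ satisfies the Beilinson--Bloch conjecture. Moreover, $V$ satisfies the Tate conjecture, and homological and numerical equivalence agree on $V$.
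\end{thm}
\begin{proof}
Suppose first that $U\neq C$. By lemma \ref{lemShrink} we may assume that $f$ is smooth, and that lemma and \eqref{eqColim} identify $\CH^j(V)\otimes\Q_\ell$ with $\mc H_{n+1-j}(Y)$. Lemma \ref{lemLeray} gives exact sequences
\[
0\to\mc S^j\to\CH^j(V)\otimes\Q_\ell\to\mc I^j\to0,
\]
in which the surjection is the cycle class map of $V$. As $\mc I^j$ contains the Galois invariants, the Tate conjecture follows. As $\mc I^j$ and $\mc I^{n-j}$ are dual, $\mc S^j$ is the left kernel of the $\Q_\ell$-linear extension of the intersection pairing $\CH^j(V)\times\CH^{n-j}(V)\to\Q$. Thus $\mc S^j=N^j\otimes\Q_\ell$, where $N^j$ is the group of numerically trivial classes. It follows that $N^j=\CH^j(V)_0$, and that this space has dimension $r_j(V)$.

Now let $U=C$. Choose an affine open $U'\neq\emptyset$ over which $f$ is smooth, a closed point $z\in U'$, and $c\in U'(\ol k)$ over $z$. By the first case, it suffices to prove $\TB_i(Y-Y_z)$ for all $i$.

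Let $\epsilon:Y_c\to\ol Y$ be the inclusion. By semisimplicity of the geometric monodromy, $H^*(Y_c)=I\oplus I^\perp$, where $I$ is the space of invariants. We recall why $I$ is the image of $\epsilon^*$. The Leray spectral sequence shows that $H^a(\ol Y_{U'})$ maps onto $I^a$, which is pure of weight $a$. By localization, the cokernel of $H^a(\ol Y)\to H^a(\ol Y_{U'})$ has weights $>a$. So $H^a(\ol Y)$ maps onto $I^a$.

By Poincar\'e duality, $\epsilon_*$ therefore kills $I^\perp$, and
\[
\epsilon_*H^*(Y_c)=\epsilon_*\epsilon^*H^*(\ol Y)=[Y_c]\cup H^*(\ol Y).
\]
For every $c$ over $z$ we have $[Y_z]=\deg(z)[Y_c]$ in cohomology. Hence the image of $\mc H_i(Y_z)\to\mc H_i(Y)$ is $[Y_z]\cup\mc H_{i+1}(Y)$. By $\TB_{i+1}(Y)$, it is spanned by cycles supported on $Y_z$. So the bijection $\CH_i(Y)\otimes\Q_\ell\to\mc H_i(Y)$ matches the images of $\CH_i(Y_z)\otimes\Q_\ell$ and $\mc H_i(Y_z)$. Passing to quotients gives $\TB_i(Y-Y_z)$.
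\end{proof}

\begin{lem}\label{lemDefect}
Suppose that $Y$ is smooth and connected, and that $f$ is smooth outside a finite set. Then $f$ has no defect in each of the following cases:
\begin{enumerate}[(i)]
\item $n$ is even;
\item $n$ is odd, and each singular geometric fiber has just one singular point, which is an ordinary double point with nonzero vanishing cycle.
\end{enumerate}
In (ii), the vanishing cycles are automatically nonzero if $n\ge3$ and $f$ is a family of hypersurfaces of degree $e\ge3$ in $\PP^{n+1}$.
\end{lem}
\begin{proof}
The complex $R\Phi\,\Q_\ell[n]$ on $Y_c$ is perverse \cite[Corollaire 4.6]{Ill94}. It has finite support, so $R\Phi\,\Q_\ell$ is concentrated in degree $n$. Thus specialization is injective in all degrees other than $n+1$, which proves (i). For a single ordinary double point there is an exact sequence, omitting twists,
\[
H^n(V_{\ol K})\to\Q_\ell\to H^{n+1}(Y_c)\to H^{n+1}(V_{\ol K}),
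\]
whose first map is the pairing with the vanishing cycle \cite[XV.3.4]{SGA7}. So the last map is injective exactly when the vanishing cycle is nonzero. This proves (ii).

For the final assertion, note that $h^{(n+1)/2}$ is nonzero on $V_{\ol K}$. So it suffices to show that $\dim H^{n+1}(Y_c)\le1$. Blow up the double point in $\PP^{n+1}$, with exceptional divisor $E$. The strict transform $Z$ of $Y_c$ is smooth, and its class $(e-2)h+2(h-E)$ is ample. By weak Lefschetz and duality, $b_{n+1}(Z)=b_{n-1}(Z)=2$. The smooth quadric $Z\cap E$ has no odd cohomology, so
\[
H^{n+1}(Y_c)=\ker\bigl(H^{n+1}(Z)\to H^{n+1}(Z\cap E)\bigr).
\]
The map on the right is nonzero on a power of an ample class, because $n+1\le2(n-1)$.
\end{proof}

\begin{thm}\label{thmLefschetz}
Let $X$ be a smooth, projective, geometrically connected variety over $k$ of dimension $d\ge2$, with a Lefschetz pencil over $k$ whose base locus is $\Delta$. If $d$ is even, assume that the vanishing cycles are nonzero. If $\TB_i(X)$ and $\TB_i(\Delta)$ hold for all $i$, then the generic fiber satisfies the Beilinson--Bloch conjecture.
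\end{thm}
\begin{proof}
The blowup $Y$ of $X$ along $\Delta$ is smooth, and is a model over $\PP^1$. Since $\mf h(Y)\cong\mf h(X)\oplus\mf h(\Delta)(-1)$, it satisfies $\TB_i$ for all $i$. It has no defect by lemma \ref{lemDefect}, so theorem \ref{thmCrit} applies.
\end{proof}

\section{Pencils of cubic hypersurfaces}

From now on $K=k(t)$. We prove theorem \ref{thmA}, and then describe its scope in terms of heights.

\begin{thm}\label{thmPencil}
Let $X\subset\PP^{d+1}_k$ be a cubic hypersurface, and suppose that the generic member $V$ of a pencil of hyperplane sections defined over $k$ is smooth. Then $V$ satisfies the Beilinson--Bloch conjecture if $d=4$, if $d=5$, or if $d=6$ and $\T_3(X)$ holds.
\end{thm}
\begin{proof}
Write the pencil as $x_{d+1}=tx_d$, and let $\Delta=X\cap\{x_d=x_{d+1}=0\}$. The singular locus of $X_K$ misses the hyperplane which cuts out $V$, so it is finite. If $G(x_0,\dots,x_d)$ is the equation of $V$, then $\Delta_K$ is the section $x_d=0$ of $V$, and its singular locus misses the zero locus of $\partial G/\partial x_d$. So it too is finite. Thus $X$ and $\Delta$ are cubic hypersurfaces with isolated singularities, of dimensions $d$ and $d-2$.

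Let $Y\subset X\times\A^1$ be the model defined by $x_{d+1}=tx_d$. It contains $\Delta\times\A^1$ as a closed subscheme, and the complement is isomorphic to $X^\circ=X\cap\{x_d\ne0\}$.

Let $d=2j\in\{4,6\}$. Then $\T_j(X)$ holds, by proposition \ref{propTateCubic} or by assumption. Also $\T_{j-1}(\Delta)$ holds, by lemmas \ref{lemKodaira}(i) and \ref{lemSurface} if $d=4$, and by proposition \ref{propTateCubic} if $d=6$. Lemma \ref{lemFormal} gives $\T_j(X^\circ)$ and $\T_j(\Delta\times\A^1)$, and hence $\T_j(Y)$. We conclude by proposition \ref{propCubicCrit}.

Let $d=5$. The cubic fourfold $V$ has no odd cohomology, so by proposition \ref{propSmooth}(ii) we need only show that $\dim\CH_1(V)\le1$. By proposition \ref{propOddCubic}, $\CH_2(X)$ is spanned by a class supported on $x_d=0$, so $\CH_2(X^\circ)=0$. By the same proposition, $\CH_2(\Delta\times\A^1)\cong\CH_1(\Delta)\cong\Q$. So $\CH_2(Y)$ has dimension at most one, and it surjects onto $\CH_1(V)$.
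\end{proof}

Say that a smooth cubic threefold over $K$ has \textbf{height at most $b$} if there are integers $u_0\le\dots\le u_4$, all congruent modulo $3$ and with sum at most $b$, such that in some coordinates it has an equation
\[
\sum a_{ijl}(t)\,x_ix_jx_l=0,\qquad a_{ijl}\in k[t],\qquad 3\deg a_{ijl}\le u_i+u_j+u_l.
\]
Such an equation defines a model in a $\PP^4$-bundle over $\PP^1$, whose discriminant has degree $16\sum u_i$. An Eckardt point is a point which is the vertex of a conical hyperplane section.

\begin{cor}\label{corHeight}
A smooth cubic threefold over $K$ of height at most three, with no $K$-rational Eckardt point, satisfies the Beilinson--Bloch conjecture.
\end{cor}
\begin{proof}
Smoothness forces three inequalities. If $2u_0+u_4<0$, then $[1:0:0:0:0]$ is singular. If $2u_1+u_3<0$, the equation is $x_4Q(x_0,x_1)$ modulo $(x_2,x_3,x_4)^2$, and the zeros of $Q$ on the line $x_2=x_3=x_4=0$ are singular. If $u_2<0$, the threefold contains the plane $x_3=x_4=0$, and so is singular. Therefore
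\[
u_2\ge0,\qquad u_1+u_3\ge u_3/2\ge0,\qquad u_0+u_4\ge u_4/2\ge0.
\]
The three left sides have sum at most $3$. They are at least $1,2,2$ if $u_i\equiv1$ modulo $3$, and at least $2,1,1$ if $u_i\equiv2$. So $u_i\equiv0$, and at most one of them is nonzero. This forces $u_3=0$, and then $u_1=u_2=0$ and $(u_0,u_4)\in\{(0,0),(0,3),(-3,6)\}$.

In the last case, the section $x_4=0$ is a cone with vertex $[1:0:0:0:0]$, which is excluded. In the other two, the equation is $G(x_0,\dots,x_4,tx_4)=0$ for a cubic form $G$ over $k$, and theorem \ref{thmPencil} applies.
\end{proof}

\section{Hypersurfaces in Artin--Schreier towers}

Let $\wp\in k[t]$ be a separable additive polynomial, so that $\wp:\A^1\to\A^1$ is a finite \'etale homomorphism. Let $F\in k[x_1,\dots,x_N]$ have degree $e\ge3$ prime to $p$, where $N\ge3$. Suppose that its leading form defines a smooth hypersurface $\Delta\subset\PP^{N-1}$. Define $Y_F\subset\PP^N\times\A^1$ by
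\[
x_0^eF(x_1/x_0,\dots,x_N/x_0)=\wp(t)\,x_0^e.
\]
The closed subscheme $x_0=0$ is $\Delta\times\A^1$, and its complement is
\[
W_F=\{F(x)=\wp(t)\}\subset\A^N\times\A^1.
\]
The projection $f:Y_F\to\A^1$ is smooth along $\Delta\times\A^1$, and $W_F$ is \'etale over $\A^N$. So $Y_F$ is smooth, and it is connected because the fibers of $f$ are. By Euler's identity, the partial derivatives of the leading form have no common projective zero. So $F$ has finitely many critical points, and $f$ is smooth away from the finite set above them. In particular the generic fiber $V_F$ is a smooth hypersurface of dimension $N-1$.

We use the notation $W_g$ for a polynomial $g$ in any number of variables. If $F=g_1+\dots+g_r$, where the $g_i$ are in disjoint sets of variables, then adding the $t$-coordinates gives a map
\begin{equation}\label{eqCover}
W_{g_1}\times\dots\times W_{g_r}\to W_F.
\end{equation}
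It is a finite \'etale cover, since it is obtained by solving $\wp(t_i)=g_i$ for $i<r$. For curves this is the construction of \cite{PU16}.

\begin{thm}\label{thmTowerCubic}
If $e=3$, $N=4$, and $F=g_1(x_1,x_2,x_3)+g_2(x_4)$, then the cubic threefold $V_F$ satisfies the Beilinson--Bloch conjecture.
\end{thm}
\begin{proof}
By proposition \ref{propCubicCrit} it suffices to prove $\T_2(Y_F)$. The cubic surface $\Delta$ satisfies $\T_1$, so it suffices to prove $\T_2(W_F)$. The leading form of $g_1$ defines a smooth plane cubic, because $\Delta$ is smooth. So $\Sigma=Y_{g_1}\to\A^1$ is a generically smooth family of cubic surfaces, containing $W_{g_1}$ as an open subscheme. Let $D$ be the curve $W_{g_2}$, and call a scheme $Z$ \emph{good} if $\T_2(Z\times D)$ holds. By \eqref{eqCover} and lemma \ref{lemFormal}, it suffices to show that $\Sigma$ is good.

By lemma \ref{lemFormal}, goodness passes to open subschemes, and it can be checked on a stratification or on a finite \'etale cover. If $\dim E\le1$, then $E\times D$ satisfies $\T_i$ for all $i$, by lemma \ref{lemSurface}. Stratifying $\PP^r$ by affine spaces, we see that $E\times\PP^r$ is good for all $r\ge0$. It follows that a surface whose geometric components are birationally ruled is good. By lemma \ref{lemKodaira}(i), every closed fiber of $\Sigma$ is good.

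Over a finite separable extension of $K$, the generic fiber of $\Sigma$ is a blowup of $\PP^2$ at six rational points \cite{Coo88}. Spreading out, we find a dense open $U\subseteq\A^1$ and a finite \'etale cover $E\to U$ such that $\Sigma_E$ is stratified by six copies of $E\times\PP^1$ and an open subscheme of $E\times\PP^2$. So $\Sigma_U$ is good. Its complement is a finite union of closed fibers, so $\Sigma$ is good.
\end{proof}

\begin{thm}\label{thmTower}
Let $F=g_1(x_1)+\dots+g_N(x_N)$, where each $g_i$ has degree $e$. If $N$ is even, assume that $F$ has $(e-1)^N$ distinct critical values in $\ol k$. Then $V_F$ satisfies the Beilinson--Bloch and Tate conjectures. If $N$ is even, then $V_F$ is not isotrivial.
\end{thm}
\begin{proof}
If $N$ is odd, the model $Y_F$ has no defect by lemma \ref{lemDefect}(i). If $N$ is even, the hypothesis implies that each $g_i'$ has only simple roots, and that distinct critical points of $F$ have distinct values. So each singular geometric fiber has just one singular point, an ordinary double point. By lemma \ref{lemDefect} the vanishing cycles are nonzero and there is no defect. In this case singular fibers exist, and by the Picard--Lefschetz formula their local monodromy is infinite. An isotrivial variety has finite geometric monodromy, so $V_F$ is not isotrivial.

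By theorem \ref{thmCrit} it remains to prove $\TB(Y_F)$, for which we may extend $k$. We may thus assume that the diagonal hypersurface $\Delta$ is a Fermat hypersurface. We may also assume that each $W_{g_i}$ is a disjoint union of smooth, projective, geometrically connected curves with some rational points removed. Proposition \ref{propTB}(iii) applies to products of such projective curves. It also applies to $\Delta$ and $\Delta\times\PP^1$, by the inductive structure of Fermat varieties \cite{SK79}.

Repeated use of proposition \ref{propTB}(i) now gives $\TB(\Delta\times\A^1)$ and $\TB(W_{g_1}\times\dots\times W_{g_N})$. By \eqref{eqCover} and proposition \ref{propTB}(ii) we get $\TB(W_F)$, and hence $\TB(Y_F)$.
\end{proof}

To obtain large ranks, we choose $F$ and $\wp$ so that the two halves of $F$ contribute dual Frobenius eigenvalues.

\begin{thm}\label{thmRank}
Fix $e\ge3$ and $j\ge2$, and let $q$ be prime to $e(e-1)$ and sufficiently large in terms of $e$ and $j$. For every $m\ge1$, there is a non-isotrivial smooth hypersurface $V$ over $\F_q(t)$, of degree $e$ and dimension $2j-1$, which satisfies the Beilinson--Bloch conjecture and has
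\[
\dim_\Q\CH^j(V)_0\ \ge\ (e-1)^j\,\frac{q^m-1}{m(q-1)}.
\]
\end{thm}
\begin{proof}
Let $g(x)=x^e-ex$. Its critical values are $(1-e)\xi$, where $\xi^{e-1}=1$. For $c_1,\dots,c_j,\lambda\in k^\times$, put
\[
G(x)=\sum_{i=1}^jc_i\,g(x_i),\qquad F(x,y)=G(x)-\lambda G(y),\qquad \wp(t)=t-\lambda t^{q^m}.
\]
The critical values of $F$ are $(1-e)\sum_ic_i(\xi_i-\lambda\xi_i')$. The difference of the values attached to two distinct tuples $(\xi,\xi')$ is a nonzero polynomial in $(c,\lambda)$ of degree at most two. The number of such differences depends only on $e$ and $j$. So for large $q$ we can choose $c$ and $\lambda$ such that all $(e-1)^{2j}$ values are distinct.

Let $V=V_F$. By the first paragraph of the proof of theorem \ref{thmTower}, $Y_F$ has no defect and $V$ is not isotrivial. The Beilinson--Bloch conjecture for $V$ follows from theorem \ref{thmTowerCubic} if $(e,j)=(3,2)$, and from theorem \ref{thmTower} in general.

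By lemmas \ref{lemLeray} and \ref{lemShrink}, $\dim\mc H_j(Y_F)=r_j(V)+1$. The surjection $\mc H_j(Y_F)\to\mc H_j(W_F)$ kills the nonzero class $h^j$. So $r_j(V)$ is at least the multiplicity of the eigenvalue $q^j$ on $H^{2j}_c(\ol W_F)$, which we now bound from below.

Let $\mc L$ be the Artin--Schreier sheaf of a nontrivial additive character of $k$. The set
\[
\Lambda=\{a\in\ol k: a^{q^m}=\lambda a\}
\]
has $q^m$ elements. For $a\in\Lambda$ we have $a\wp(t)=at-(at)^{q^m}$, so $\wp^*\mc L(ax)$ is trivial over $k(a)$. Hence $\mc L(ax)$ is a summand of $\wp_*\ol\Q_\ell$ over $k(a)$. These summands are pairwise nonisomorphic over $\ol k$, so they exhaust $\wp_*\ol\Q_\ell$. Therefore
\[
H^{2j}_c(\ol W_F,\ol\Q_\ell)=\bigoplus_{a\in\Lambda}H^{2j}_c(\A^{2j}_{\ol k},\mc L(aF)),
\]
and Frobenius permutes the summands through its action on $\Lambda$.

Let $a\ne0$, let $\nu=[k(a):k]$, and put $M_a=H^j_c(\A^j_{\ol k},\mc L(aG))$. By Weil's theorem on exponential sums in one variable and the K\"unneth formula, $M_a$ is the only nonzero compactly supported cohomology group of $\mc L(aG)$. It has dimension $(e-1)^j$ and is pure of weight $j$. The summand indexed by $a$ is $M_a\otimes M_{-\lambda a}$.

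The element $\lambda a=a^{q^m}$ is conjugate to $a$ over $k$, and $G$ has coefficients in $k$. So the exponential sums of $aG$ and $\lambda aG$ agree over every finite extension of $k(a)$, and those of $-\lambda aG$ are their complex conjugates. Thus, as $\alpha$ runs over the eigenvalues of $\Frob_q^\nu$ on $M_a$, the numbers $\ol\alpha=q^{\nu j}/\alpha$ run over its eigenvalues on $M_{-\lambda a}$. So $q^{\nu j}$ has multiplicity at least $(e-1)^j$ on $M_a\otimes M_{-\lambda a}$.

The sum of the summands in the Frobenius orbit of $a$ is induced from this one, so $\Frob_q$ has the eigenvalue $q^j$ on it with multiplicity at least $(e-1)^j$. Finally $a^{q^{m(q-1)}}=\lambda^{q-1}a=a$, so $\nu\le m(q-1)$. Hence $\Lambda-\{0\}$ has at least $(q^m-1)/(m(q-1))$ orbits.
\end{proof}

\section{The intermediate Jacobian}

We end by translating our results into statements about abelian varieties, following \cite[Section 7]{Bro25b}.

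\begin{cor}\label{corBSD}
Let $V$ be a cubic threefold or fivefold covered by theorem \ref{thmPencil}, \ref{thmTowerCubic} or \ref{thmTower}, and let $A$ be its intermediate Jacobian. Then $\rk A(K)=\ord_{s=1}L(A,s)$, the Tate--Shafarevich group of $A$ is finite, and the Birch and Swinnerton-Dyer formula for the leading coefficient holds.
\end{cor}
\begin{proof}
By proposition \ref{propSmooth}(i), the first assertion is \eqref{eqBB} for $V$. By the theorem of Kato--Trihan \cite{KT03}, it implies the other two.
\end{proof}

\begin{exmp}
Let $p\ge17$ and $g(x)=x^3-3x$. The sixteen numbers $\pm1\pm2\pm4\pm8$ are distinct modulo $p$. So the proof of theorem \ref{thmRank} applies, with $c=(1,2)$ and $\lambda=4$, to the cubic threefold
\[
g(x_1)+2g(x_2)-4g(x_3)-8g(x_4)=t-4t^{p^m}
\]
over $\F_p(t)$. Its intermediate Jacobian is a non-isotrivial abelian fivefold which satisfies the strong Birch and Swinnerton-Dyer conjecture, and has rank at least $4(p^m-1)/(m(p-1))$.
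\end{exmp}

\begin{rem}\label{remLimit}
Let $p\ne3$, and let $E$ be an elliptic curve over a global function field, given by a plane cubic $G(x,y,z)=0$. The cubic threefold $G(x,y,z)=vw(v+w)$ is smooth. By the Thom--Sebastiani decomposition its $H^3$ contains $H^1(E)(-1)$ as a summand, so $E$ is an isogeny factor of its intermediate Jacobian. The rank of each isogeny factor is at most its analytic rank. So \eqref{eqBB} for this threefold implies the Birch and Swinnerton-Dyer conjecture for $E$. Our methods do not reach the general cubic threefold over a function field, since they require a model for which the Tate conjecture can be proved.
\end{rem}

\end{document}
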